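\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\tp}{\operatorname{tp}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\mon}{\mathfrak{C}}
\newcommand{\rest}{\upharpoonright}

\begin{document}

\title{Categoricity in Finite Diagrams without Pregeometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a totally transcendental diagram of a theory $T$.
O.~Lessmann proved that the class of $(D,\aleph_0)$-homogeneous
models is categorical in one cardinal above $|T|+|D|$ if and only if
it is categorical in all of them, if and only if $D$ is
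unidimensional. We give a short proof of his theorem, with all five
of its equivalent conditions, starting from the definition of the
rank. One direction examines a maximal elementary map between two
models. The other copies a finite configuration from one model to
another and back. Neither uses indiscernibles, symmetry, regular
types or dimension. We also recover his theorems on prime models and
on maximally $(D,\mu)$-homogeneous models.
\end{abstract}

\maketitle

\section{Introduction}

There are two classical routes to the categoricity theorem for
countable first-order theories. M.~Morley \cite{Mo} extracts
indiscernibles from a model which is not saturated and stretches them.
J.~Baldwin and A.~Lachlan \cite{BlLa} show that a model is prime and
minimal over a strongly minimal set, and classify it by the dimension
of that set.

Both routes have been followed without compactness. S.~Shelah
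\cite{Sh:1} developed stability for the models of a finite diagram,
and categoricity theorems in the presence of homogeneous models are due
to him, to H.~J.~Keisler \cite{Ke} and to T.~Hyttinen \cite{Hy}.
O.~Lessmann \cite{Le} (see also the survey \cite{Le:2}) found a rank for
this context. When the rank is bounded, he obtained a Baldwin--Lachlan
theorem for the class $\K$ of $(D,\aleph_0)$-homogeneous models, in a
language of any size. His proof calls on Shelah's stability theory for
diagrams, derives symmetry of independence by the Erd\H{o}s--Rado
theorem, and then develops averages, regular types and pregeometries.

Later proofs belong to the theory of abstract elementary classes.
Building on \cite{Sh:394}, R.~Grossberg and M.~VanDieren
\cite{GrVa:1,GrVa:2} used limit models to obtain saturation from a
minimal type without Vaughtian pairs. Their transfer starts from a
successor cardinal. S.~Vasey \cite{Va} treated all large enough
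cardinals in tame classes with amalgamation and primes, and applied this
to diagrams. He works with good frames and orthogonality, and he observed
that symmetry is not needed. The recent preprint \cite{OA} announces
eventual categoricity for all abstract elementary classes. That statement
does not give the bound $|T|+|D|$ or the structural conditions considered
here.

Our purpose is to prove Lessmann's theorem directly. Beyond first
properties of the rank and of isolated types, the proof consists of two
short lemmas, \ref{transfer} and \ref{maximal}. The only facts we quote
are the Tarski--Vaught test, the L\"owenheim--Skolem theorem and the
back-and-forth method.

Here is the plan, together with the sources of the ideas.
\begin{description}
\item[Section \ref{context}]
We fix the setting, which is that of \cite{Le}.
\item[Section \ref{rank}]
We recall the rank and show that it recovers each type from a finite
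restriction. The computation is Lessmann's, who adapted it from
\cite{Sh:87}. We state it in a form that has to be proved only once.
\item[Section \ref{minimal}]
We check that minimal types exist and have a unique unrealized extension
over a model. Nothing else about them is needed.
\item[Section \ref{applications}]
We prove three results for totally transcendental $D$.
(1)~There is a prime model for $\K$ over every set. The construction is
the usual one \cite{Mo,Sh:1,Le}.
(2)~The main result, Theorem~\ref{main}: categoricity of $\K$ in some
cardinal above $|T|+|D|$ is equivalent to categoricity in all of them, to
unidimensionality, to each model being prime and minimal over the
realizations of a minimal type, and to $D$-homogeneity of all models above
$|T|+|D|$. Lemma~\ref{transfer} replaces the orthogonality arguments of
\cite{Le,Va}. Its nearest relatives are the lemmas of Grossberg and Hart
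\cite{GrHa} used in \cite{Le}, and Lachlan's extension theorem
\cite[Section~5.4]{TeZi}. Lemma~\ref{maximal} replaces dimension theory.
The idea that one can do without dimension is already in
\cite{GrVa:1,GrVa:2}; here it takes one application of Zorn's lemma.
(3)~If $D$ is not unidimensional, there is a maximally
$(D,\mu)$-homogeneous model of cardinality $\lambda$ whenever
$\lambda\geq\mu\geq|T|+|D|$. This is not used for (2).
\end{description}

\section{The Context}\label{context}

Fix a complete first-order theory $T$ and a \emph{diagram} $D$, that is, a
set of complete types of $T$ over $\emptyset$ in finitely many variables.
Put $\theta=|T|+|D|$. Tuples are finite, and $\kappa,\lambda,\mu$ are
infinite cardinals. We write $\bar a\equiv_A\bar b$ for
$\tp(\bar a,A)=\tp(\bar b,A)$, and $q(M)$ for the set of realizations of $q$
in $M$.

\begin{definition}[\cite{Sh:1}]\leavevmode
\begin{enumerate}
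\item A \emph{$D$-set} is a subset of a model of $T$ all of whose tuples
have their types in $D$. A \emph{$D$-model} is a model of $T$ whose universe
is a $D$-set.
\item $S_D(A)$ consists of the types $\tp(\bar c,A)$ for which
$A\cup\bar c$ is a $D$-set.
\item A $D$-model $M$ is \emph{$(D,\mu)$-homogeneous} if it realizes all of
$S_D(A)$ whenever $A\subseteq M$ and $|A|<\mu$. (It suffices to check types
in one variable.) It is \emph{$D$-homogeneous} if this holds for
$\mu=\|M\|$. It is \emph{maximally $(D,\mu)$-homogeneous} if this holds for
$\mu$ and fails for $\mu^+$.
\item $\K$ is the class of $(D,\aleph_0)$-homogeneous models.
\end{enumerate}
\end{definition}

As in \cite{Le}, we work inside a large homogeneous model.

\begin{hypothesis}
$\mon$ is a $(D,\chi)$-homogeneous model of cardinality at least $\chi$,
where $\chi$ exceeds all other cardinals under consideration.
\end{hypothesis}

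From now on, sets and models other than $\mon$ are subsets and elementary
submodels of $\mon$ of cardinality less than $\chi$. Thus $S_D(A)$ is the set
of types over $A$ realized in $\mon$, and an elementary map can be extended to
any larger set. The defining property of $\K$ lets us \emph{copy} tuples: if
$\bar a'\in M\in\K$ and $\bar a\equiv\bar a'$, then for each $\bar c$ there is
$\bar c'\in M$ with $\bar a\bar c\equiv\bar a'\bar c'$.

Three standard facts will be used freely. The class $\K$ is closed under unions
of chains. If $\lambda\geq|A|+\theta$, then $A$ lies in a member of $\K$ of
cardinality $\lambda$, since there are at most $\theta$ types to realize over
each finite set. Two $D$-homogeneous models of the same cardinality are
isomorphic, by back and forth.

\section{Rank and Stationary Types}\label{rank}

\begin{definition}[\cite{Le}]\label{defrank}
Let $A$ be a set or $\mon$ itself, and let $p(\bar x)$ be a set of formulas over
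a finite subset of $A$. Then $R_A[p]\geq0$ means that $p$ is realized in $\mon$.
For limit $\delta$, $R_A[p]\geq\delta$ means that $R_A[p]\geq\alpha$ for all
$\alpha<\delta$. Finally, $R_A[p]\geq\alpha+1$ means that
\begin{enumerate}
\item[(a)] for some formula $\phi$ over $A$, both
$R_A[p\cup\{\phi\}]\geq\alpha$ and $R_A[p\cup\{\neg\phi\}]\geq\alpha$; and
\item[(b)] for each $\bar a\in A$, some $r(\bar x,\bar y)\in D$ satisfies
$R_A[p\cup r(\bar x,\bar a)]\geq\alpha$.
\end{enumerate}
This gives $R_A[p]$ a value, which is $-1$, an ordinal or $\infty$. The rank of
an arbitrary set of formulas over $A$ is the least rank of a subset with finitely
many parameters. We write $R$ for $R_{\mon}$. The diagram $D$ is \emph{totally
transcendental} if no $R_A$ takes the value $\infty$.
\end{definition}

\begin{hypothesis}
In all that follows, $D$ is totally transcendental.
\end{hypothesis}

The rank has two formal properties.
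\begin{enumerate}
\item[(R1)] If $p\subseteq q$, then $R_A[q]\leq R_A[p]$.
\item[(R2)] If $M,N\in\K\cup\{\mon\}$, $\bar a\in M$, $\bar b\in N$ and
$\bar a\equiv\bar b$, then $R_M[p(\bar x,\bar a)]=R_N[p(\bar x,\bar b)]$.
\end{enumerate}
Both follow by induction on $\alpha$ in Definition~\ref{defrank}. For (R2), the
case $\alpha=0$ is the homogeneity of $\mon$. At successors, copy the parameters
of (a) from $M$ to $N$, and those of (b) from $N$ to $M$. In particular, $R_M$
agrees with $R$ on types over $M\in\K$, and elementary maps preserve $R$.

A \emph{base} of $p\in S_D(A)$ is a finite $B\subseteq A$ with
$R_A[p\rest B]=R_A[p]$. Bases exist, and a finite subset of $A$ containing a base
is again a base.

\begin{lemma}\label{base}
Let $B$ be a base of $p\in S_D(A)$ and let $\alpha=R_A[p]$. For each formula
$\phi$ over $A$,
\[
\phi\in p\quad\text{if and only if}\quad R_A[(p\rest B)\cup\{\phi\}]\geq\alpha.
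\]
Hence $p$ is the only $p'\in S_D(A)$ with $p\rest B\subseteq p'$ and
$R_A[p']\geq\alpha$.
\end{lemma}

\begin{proof}
Every subset of $p$ has rank at least $\alpha$. This gives the implication from
left to right, and also clause (b) for $p\rest B$. If the right side held with
$\neg\phi\in p$, then clause (a) would hold too, and we would get
$R_A[p\rest B]\geq\alpha+1$. Finally, each formula of $p'$ satisfies the right
side by (R1), so $p'\subseteq p$.
\end{proof}

\begin{corollary}\label{chain}
Let $\lambda\geq|A|+\theta$. There is an increasing continuous chain
$\langle M_i\mid i\leq\lambda\rangle$ in $\K$ of models of cardinality $\lambda$
containing $A$, such that $M_\kappa$ is $(D,\kappa)$-homogeneous for each regular
$\kappa\leq\lambda$.
\end{corollary}

\begin{proof}
By Lemma~\ref{base}, a type over $M_i$ is determined by its restriction to a base.
So $|S_D(M_i)|\leq\lambda$, and we can let $M_{i+1}$ realize all of $S_D(M_i)$.
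For regular $\kappa$, a subset of $M_\kappa$ of size less than $\kappa$ lies in
some $M_i$ with $i<\kappa$.
\end{proof}

\begin{definition}[\cite{Le}]
A type $q$ is \emph{stationary} if, for each set $A$ containing its parameters,
exactly one $p\in S_D(A)$ satisfies $q\subseteq p$ and $R[p]=R[q]$.
\end{definition}

\begin{lemma}\label{stationary}
Let $M\in\K$ and let $B$ be a base of $p\in S_D(M)$. Then $p\rest B$ is stationary.
For $A\supseteq B$, let $p_A\in S_D(A)$ be its extension of the same rank.
\begin{enumerate}
\item $p_M=p$, and $p_A\subseteq p_{A'}$ when $A\subseteq A'$.
\item If $\bar b\models p_A$ and $\bar b'\models p_{A'}$, then for all
$\bar c\in A$ and $\bar c'\in A'$,
\begin{equation}\tag{$*$}
\bar c\equiv_B\bar c'\quad\text{implies}\quad\bar b\bar c\equiv_B\bar b'\bar c'.
\end{equation}
\item If $p$ is not realized in $M$, then $p_A$ is not realized in $A$.
\end{enumerate}
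\end{lemma}

\begin{proof}
Let $\alpha=R[p]$, and define $p_A$ as the set of formulas $\phi$ over $A$ with
$R[(p\rest B)\cup\{\phi\}]\geq\alpha$. Lemma~\ref{base} gives (1). By (R2), whether
$\phi(\bar x,\bar c)$ lies in $p_A$ depends only on $\phi(\bar x,\bar y)$ and
$\tp(\bar c,B)$, which gives (2).

Each $\bar c\in A$ has a copy $\bar c'\in M$ over $B$, and $p_A\rest B\bar c$ is the
image of $p\rest B\bar c'$ under the corresponding elementary map. So $p_A$ belongs
to $S_D(A)$ and has rank $\alpha$. By (R1) it contains every extension of $p\rest B$
over $A$ of rank $\alpha$. This proves stationarity.

For (3), suppose $\bar c\in A$ realizes $p_A$. Then $p_A$ contains $\bar x=\bar c$,
so $p$ contains $\bar x=\bar c'$.
\end{proof}

\section{Minimal types}\label{minimal}

\begin{definition}[\cite{Le}]
A type $q(x,\bar a)$ is \emph{big} if it is realized outside each model containing
$\bar a$. It is \emph{minimal over $M\in\K$} if $\bar a\in M$, it is big and
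stationary, and no big stationary type $q'(x,\bar a')$ with $\bar a'\in M$ has
smaller rank.
\end{definition}

Elementary maps preserve rank, bigness and stationarity, and parameters can be copied
into any member of $\K$. So if $q(x,\bar a)$ is minimal over $M$, and
$\bar a'\in M'\in\K$ satisfies $\bar a'\equiv\bar a$, then $q(x,\bar a')$ is minimal
over $M'$.

\begin{lemma}\label{unique}
Over each $M\in\K$ there is a minimal type. If $q$ is minimal over $M$, then all
realizations of $q$ outside $M$ have the same type over $M$.
\end{lemma}

\begin{proof}
Take any $c\notin M$ and a base $B$ of $p=\tp(c,M)$. By Lemma~\ref{stationary},
$p\rest B$ is big and stationary. Hence minimal types exist. If $c$ realizes a type $q$
which is minimal over $M$, then
\[
R[q]\leq R[p\rest B]=R[p]\leq R[q].
\]
Since $q$ is stationary, this determines $p$.
\end{proof}

\section{Applications}\label{applications}

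\subsection{Prime models}

\begin{definition}\leavevmode
\begin{enumerate}
\item A type $p\in S_D(A)$ is \emph{isolated over $C\subseteq A$} if every realization
of $p\rest C$ in $\mon$ realizes $p$. It is \emph{$\mu$-isolated} if this holds for some
$C$ with $|C|<\mu$. \emph{Isolated} means $\aleph_0$-isolated.
\item Let $A\subseteq M\in\K$. Then $M$ is \emph{atomic over $A$} if $\tp(\bar c,A)$ is
isolated for all $\bar c\in M$. It is \emph{prime over $A$} if it embeds elementarily
over $A$ into each member of $\K$ containing $A$. It is \emph{minimal over $A$} if no
proper submodel of $M$ in $\K$ contains $A$.
\end{enumerate}
\end{definition}

A $\mu$-isolated type over $A$ is realized in every $(D,\mu)$-homogeneous model
containing $A$. The following converse is our means of recognizing models.

\begin{lemma}\label{criterion}
If each $\mu$-isolated $1$-type in $S_D(A)$ is realized in $A$, then $A$ is the universe
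of a $(D,\mu)$-homogeneous model.
\end{lemma}

\begin{proof}
Let $r\in S_D(C)$ be a $1$-type, where $C\subseteq A$ and $|C|<\mu$. Choose an extension
$p\in S_D(A)$ of $r$ with $R_A[p]$ least, and a base $B$ of $p$. By Lemma~\ref{base},
$p$ is isolated over $C\cup B$. So $r$ is realized in $A$. In particular $A$ passes the
Tarski--Vaught test.
\end{proof}

\begin{lemma}\label{transitive}
If $\tp(\bar d,A)$ and $\tp(\bar e,A\bar d)$ are $\mu$-isolated, then so is the type over
$A$ of every subtuple of $\bar d\bar e$.
\end{lemma}

\begin{proof}
Choose $C\subseteq A$ with $|C|<\mu$ so that the two types are isolated over $C$ and
$C\bar d$ respectively. Let $\bar d'\bar e'\equiv_C\bar d\bar e$. Then
$\bar d'\equiv_A\bar d$, so $\bar d'\bar e'\equiv_A\bar d\bar e''$ for some $\bar e''$.
Now $\bar e''\equiv_{C\bar d}\bar e$, whence $\bar d\bar e''\equiv_A\bar d\bar e$. So
$\tp(\bar d\bar e,A)$ is isolated over $C$. The same holds for a subtuple, since a copy of
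it over $C$ extends to a copy of $\bar d\bar e$.
\end{proof}

\begin{theorem}\label{prime}
If $A\subseteq N\in\K$, then some $M\in\K$ with $A\subseteq M\subseteq N$ is prime and
atomic over $A$.
\end{theorem}

\begin{proof}
For as long as possible, choose $a_i\in N$ outside $A_i=A\cup\{a_j\mid j<i\}$ with
$\tp(a_i,A_i)$ isolated. The final set $M$ is in $\K$ by Lemma~\ref{criterion}. An
embedding over $A$ into another member of $\K$ can be defined on the $a_i$ in turn, since
images of isolated types are isolated. Atomicity follows by induction on $i$: apply
Lemma~\ref{transitive} to $\bar da_i$, where $\bar d\in A_i$ is any tuple over which
$\tp(a_i,A_i)$ is isolated.
\end{proof}

\subsection{Categoricity}

\begin{definition}[\cite{Le}]
$D$ is \emph{unidimensional} if $q(M)\neq q(N)$ whenever $M\subsetneq N$ are in $\K$ and
$q$ is minimal over $M$.
\end{definition}

We first show that one failure of this condition reproduces itself over every model
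containing a certain finite set.

\begin{lemma}\label{transfer}
Let $M\subsetneq N$ be in $\K$, and let $q$ be a type over $\bar a\in M$ with $q(M)=q(N)$.
There is a finite $B\supseteq\bar a$ with the following property. If $B\subseteq M'\in\K$
and $\lambda\geq\|M'\|+\theta$, then $M'$ has an extension $N'\in\K$ of cardinality
$\lambda$ with $q(N')=q(M')$.
\end{lemma}

\begin{proof}
Fix $b\in N-M$ and a base $B\supseteq\bar a$ of $p=\tp(b,M)$. It suffices to find a proper
extension $N'\in\K$ of $M'$ of cardinality at most $\lambda$ with $q(N')=q(M')$. We can then
repeat the step $\lambda$ times, taking unions at limits.

Let $b'\models p_{M'}$, so that $b'\notin M'$. By Theorem~\ref{prime} there is $N'\in\K$
atomic over $M'b'$ with $\|N'\|\leq\lambda$. Let $e'\in q(N')$, and choose $\bar c'\in M'$
such that $\tp(e',M'b')$ is isolated over $b'\bar c'$. We copy three times.
\begin{enumerate}
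\item Choose $\bar c\in M$ with $\bar c\equiv_B\bar c'$. By $(*)$,
$b\bar c\equiv_Bb'\bar c'$.
\item Choose $e\in N$ with $b\bar ce\equiv_Bb'\bar c'e'$. Then $e\in q(N)$, so $e\in M$.
\item Choose $e''\in M'$ with $\bar ce\equiv_B\bar c'e''$. By $(*)$,
$b\bar ce\equiv_Bb'\bar c'e''$.
\end{enumerate}
Thus $e'$ and $e''$ have the same type over $b'\bar c'$, and therefore over $M'b'$. Since
$e''\in M'$, this forces $e'=e''\in M'$.
\end{proof}

\begin{corollary}\label{catuni}
If $\K$ is categorical in some $\lambda>\theta$, then $D$ is unidimensional.
\end{corollary}

\begin{proof}
Otherwise Lemma~\ref{transfer} gives $M'\subseteq N'$ in $\K$, of cardinalities $\theta$ and
$\lambda$, and a big type $q$ over $M'$ with $q(N')=q(M')$. Take $c\notin M'$ realizing $q$.
Then $N'$ omits $\tp(c,M')$, so it is not $(D,\theta^+)$-homogeneous. But
Corollary~\ref{chain} provides a $(D,\theta^+)$-homogeneous model of cardinality $\lambda$.
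\end{proof}

For the other direction we compare two models by extending a map as far as it will go.

\begin{lemma}\label{maximal}
Let $D$ be unidimensional and $M,N\in\K$. Each elementary map from a subset of $M$ into $N$
extends to one whose domain is $M$ or whose range is $N$.
\end{lemma}

\begin{proof}
By Zorn's lemma, take a maximal elementary extension $f\colon M_0\to N$ with
$M_0\subseteq M$, and let $N_0=f(M_0)$. If $p\in S_D(M_0)$ is an isolated $1$-type, then $p$
is realized by some $c\in M$ and $f(p)$ by some $d\in N$. The map $f\cup\{(c,d)\}$ is
elementary, so $c\in M_0$. By Lemma~\ref{criterion}, $M_0\in\K$, and hence $N_0\in\K$.

Suppose $M_0\neq M$ and $N_0\neq N$. Let $q$ be minimal over $M_0$, so that $f(q)$ is minimal
over $N_0$. By unidimensionality, some $c\in M-M_0$ realizes $q$ and some $d\in N-N_0$
realizes $f(q)$. Both $f(\tp(c,M_0))$ and $\tp(d,N_0)$ extend $f(q)$ and are not realized in
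$N_0$, so they are equal by Lemma~\ref{unique}. Then $f\cup\{(c,d)\}$ is elementary, against
maximality.
\end{proof}

This is all we need for Lessmann's theorem.

\begin{theorem}\label{main}
For a totally transcendental diagram $D$, the following are equivalent:
\begin{enumerate}
\item $\K$ is categorical in all cardinals above $|T|+|D|$;
\item $\K$ is categorical in at least one cardinal above $|T|+|D|$;
\item $D$ is unidimensional;
\item whenever $M\in\K$ and $q(x,\bar a)$ is minimal over $M$, the model $M$ is prime and
minimal over $q(M)\cup\bar a$;
\item all members of $\K$ of cardinality above $|T|+|D|$ are $D$-homogeneous.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) is clear, and (2)$\Rightarrow$(3) is Corollary~\ref{catuni}.

(3)$\Rightarrow$(5). Let $N\in\K$ with $\|N\|>\theta$, let $A\subseteq N$ with $|A|<\|N\|$,
and let $c\in\mon$. Choose $M\in\K$ of cardinality $|A|+\theta$ containing $Ac$. Apply
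Lemma~\ref{maximal} to the identity on $A$. The resulting map $f$ is not onto $N$, because
$\|M\|<\|N\|$. So $\dom(f)=M$, and $f(c)\in N$ realizes $\tp(c,A)$.

(5)$\Rightarrow$(1). The class $\K$ has members of every cardinality above $\theta$, and
$D$-homogeneous models of equal cardinality are isomorphic.

(3)$\Rightarrow$(4). Suppose $q(M)\cup\bar a\subseteq M'\subseteq M$ with $M'\in\K$. Then $q$
is minimal over $M'$ and $q(M')=q(M)$, so $M'=M$. Thus $M$ is minimal over $q(M)\cup\bar a$.
By Theorem~\ref{prime} one such $M'$ is prime over this set, so $M$ is prime over it.

(4)$\Rightarrow$(3). Let $M\subseteq N$ be in $\K$, with $q(x,\bar a)$ minimal over $M$ and
$q(M)=q(N)$. Then $q$ is minimal over $N$, and $M$ contains $q(N)\cup\bar a$. Hence $M=N$.
\end{proof}

\begin{remark}
In \cite{Le} the set in (4) is written $q(M,\bar a)$, and the proof there treats $\bar a$ as
belonging to the models which contain it. The parameters do have to be included. For an
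infinite set $M$ without structure and $a\in M$, the type $x\neq a$ is minimal, and its set of
realizations $M-\{a\}$ is itself in $\K$.
\end{remark}

\subsection{Maximally homogeneous models}

It remains to prescribe the exact degree of homogeneity in Lemma~\ref{transfer}.

\begin{lemma}\label{small}
Let $M\subseteq N$ be in $\K$, where $M$ is $(D,\mu)$-homogeneous, and let $p\in S_D(N)$ be a
$1$-type. If $M$ realizes $p\rest C$ for all finite $C\subseteq N$, then it does so for all
$C\subseteq N$ with $|C|<\mu$.
\end{lemma}

\begin{proof}
Assume $C$ is infinite. For each $\bar c\in C$ choose a base $B_{\bar c}$ of $\tp(\bar c,M)$.
The union of these bases has size at most $|C|$, so some $e\in M$ realizes the restriction of
$p$ to it. Given $\bar c\in C$, let $e'\in M$ realize $p\rest B_{\bar c}\bar c$. Then $e$ and
$e'$ have the same type over $B_{\bar c}$. Applying $(*)$ to $\tp(\bar c,M)$ gives
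$\bar ce\equiv\bar ce'$. Hence $e\models p\rest C$.
\end{proof}

The next lemma serves only to produce $D$-homogeneous models in singular cardinals. Their
existence is due to Shelah \cite{Sh:2}, and to V.~Harnik \cite{Ha} in the first-order case. We
include a proof, by the familiar argument that a failure of symmetry yields an order.

\begin{lemma}\label{coheir}
Let $M\subseteq N$ be in $\K$, and suppose the $1$-type $p\in S_D(N)$ has a base $B\subseteq M$.
Then $M$ realizes $p\rest\bar c$ for each $\bar c\in N$.
\end{lemma}

\begin{proof}
Enlarge $B$ inside $M$ so that it is also a base of $r=\tp(\bar c,M)$. Let $b\models p$, and let
$b'\in M$ realize $p\rest B$. We show that $b'\bar c\equiv_Bb\bar c$.

Partition $\mathbb Q$ into dense sets $P$ and $Q$. For finite $F\subseteq\mathbb Q$, call a family
of tuples $\langle d_t\mid t\in F\rangle$ \emph{generic} if $d_t\models p_{E_t}$ for $t\in F\cap P$
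and $d_t\models r_{E_t}$ for $t\in F\cap Q$, where $E_t=B\cup\bigcup\{d_s\mid s\in F,\ s<t\}$.
Generic families exist, and their subfamilies are generic. By $(*)$ and induction on $|F|$, the type
over $B$ of a generic family depends only on the isomorphism type of $(F,<,F\cap P)$. So a generic
family extends to one on any larger finite index set. Enumerating $\mathbb Q$, we obtain
$\langle d_t\mid t\in\mathbb Q\rangle$ with all finite subfamilies generic. For $s\in P$ and
$t\in Q$ we have
\[
d_sd_t\equiv_Bb'\bar c\ \text{ if }s<t,\qquad d_sd_t\equiv_Bb\bar c\ \text{ if }t<s.
\]

Let $A=B\cup\bigcup_{t\in Q}d_t$, and choose $s\in P$ with $R_A[\tp(d_s,A)]$ least. This type has a
base $C=B\cup\bigcup_{t\in F}d_t$ with $F\subseteq Q$ finite. Take $s'>s$ in $P$ with no point of
$F$ between $s$ and $s'$. Then $d_{s'}\equiv_Cd_s$, so $d_{s'}\equiv_Ad_s$ by Lemma~\ref{base}. Any
$t\in Q$ between $s$ and $s'$ now gives
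$b'\bar c\equiv_Bd_sd_t\equiv_Bd_{s'}d_t\equiv_Bb\bar c$.
\end{proof}

\begin{corollary}\label{homogeneous}
If $\lambda\geq|A|+\theta$, then $A$ lies in a $D$-homogeneous model of cardinality $\lambda$.
\end{corollary}

\begin{proof}
Take $M_\lambda$ from Corollary~\ref{chain}. We may assume $\lambda$ is singular. Let
$p\in S_D(M_\lambda)$ be a $1$-type, and let $C\subseteq M_\lambda$ with $|C|<\lambda$. Choose a
regular $\kappa$ with $|C|<\kappa<\lambda$ such that $M_\kappa$ contains a base of $p$. By
Lemmas~\ref{coheir} and~\ref{small}, $M_\kappa$ realizes $p\rest C$.
\end{proof}

\begin{theorem}
If $D$ is not unidimensional and $\lambda\geq\mu\geq|T|+|D|$, then some model of cardinality
$\lambda$ is maximally $(D,\mu)$-homogeneous.
\end{theorem}

\begin{proof}
Let $q$ be a minimal type witnessing the failure of unidimensionality, and take $B$ from
Lemma~\ref{transfer}. By that lemma and Corollary~\ref{homogeneous}, there are
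$M\subseteq N_0\subseteq N^*$ in $\K$ such that
\begin{enumerate}
\item $M$ contains $B$ and is $D$-homogeneous of cardinality $\mu$;
\item $\|N_0\|=\lambda$ and $q(N_0)=q(M)$;
\item $N^*$ is $D$-homogeneous of cardinality $\lambda$.
\end{enumerate}
By Zorn's lemma, let $N\in\K$ be maximal subject to $N_0\subseteq N\subseteq N^*$ and $q(N)=q(M)$.
Then $\|N\|=\lambda$. Since $q$ is big, it has a realization $c\notin M$, and $N$ omits $\tp(c,M)$.
So $N$ is not $(D,\mu^+)$-homogeneous.

To see that $N$ is $(D,\mu)$-homogeneous, we use Lemma~\ref{criterion}. A $\mu$-isolated $1$-type
over $N$ has a realization $d\in N^*$. Let $N'\in\K$ be atomic over $Nd$ with $N'\subseteq N^*$, and
let $e\in q(N')$. The type $p=\tp(e,N)$ is $\mu$-isolated by Lemma~\ref{transitive}. Its restriction
to any finite set containing $B$ is realized in $N$, and hence in $q(N)\subseteq M$. By
Lemma~\ref{small} and isolation, $p$ itself is realized in $M$, which means that $e\in M$. Thus
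$q(N')=q(M)$. Maximality gives $N'=N$, so $d\in N$.
\end{proof}

\end{document}
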